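\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}

\newcommand{\cnrl}{C_n^{(r)}(\ell)}
\newcommand{\Knr}{K_n^{(r)}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{Hamilton cycles in bounded colorings of complete hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c$ be an edge-coloring of the complete $r$-uniform hypergraph on $n$ vertices. Theorems of Dudek, Frieze and Ruci\'nski and of Kam\v{c}ev, Sudakov and Volec give a properly colored (resp.\ rainbow) tight Hamilton cycle when $c$ is locally (resp.\ globally) $k$-bounded and $k$ is a small multiple of $n$. The latter authors asked for the correct order of $k$, and in particular whether $n$ can be replaced by $n^{1+\varepsilon}$ when $r=3$. We show that in both settings the correct order is $n^{\lfloor 2r/3\rfloor}$.

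More generally, we determine the order of $k$ for $\ell$-overlapping Hamilton cycles for all $1\le \ell<r$. It is $n^{r-b}$, where $b=\big\lceil \frac13\lfloor \frac{r}{r-\ell}\rfloor\big\rceil$. This exceeds the previous bound $n^{r-\ell}$ by a power of $n$ whenever $\ell\geq2$. The proof combines the local lemma with the canonical Ramsey theorem. We also answer a second question of Kam\v{c}ev, Sudakov and Volec, on linear hypergraphs.
\end{abstract}

\section{Introduction}

Which restrictions on an edge-coloring of a complete hypergraph force a copy of a given hypergraph in which colors do not repeat? For small hypergraphs, the colorings that have to be considered are identified by the canonical Ramsey theorem of Erd\H{o}s and Rado. If $e$ is a finite subset of a linearly ordered set, we write $e_{(i)}$ for its $i$-th smallest element and say that this element has \emph{rank} $i$ in $e$. For $I\subseteq[r]$, a coloring $c$ of the $r$-subsets of an ordered set is \emph{$I$-canonical} if $c(e)=c(f)$ holds exactly when $e_{(i)}=f_{(i)}$ for all $i\in I$.

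\begin{THM}[\cite{ER}]\label{thm:canonical}
For all $r$ and $M$ there is an $R$ with the following property. Every coloring of the $r$-subsets of an ordered set with at least $R$ elements is $I$-canonical on some $M$-element subset, for some $I\subseteq [r]$.
\end{THM}

We will see that canonical colorings also decide the answer for Hamilton cycles.

A \emph{coloring} of the complete $r$-uniform hypergraph $\Knr$ always means a coloring of its edges. It is \emph{$(j,k)$-bounded} if no set of $j$ vertices lies in more than $k$ edges of one color. The cases $j=1$ and $j=0$ are called \emph{locally} and \emph{globally $k$-bounded}. A subhypergraph is \emph{properly colored} if its intersecting edges have different colors, and \emph{rainbow} if all its edges have different colors. A coloring which contains such a copy of $G$ is called \emph{$G$-proper} or \emph{$G$-rainbow}, respectively.

For graphs, Bollob\'as and Erd\H{o}s~\cite{BE} and Chen and Daykin~\cite{CD} found a properly colored Hamilton cycle in every locally $\mu n$-bounded coloring of $K_n$, for a small constant $\mu>0$. Lo~\cite{Lo} showed that any $\mu<1/2$ will do for large $n$. The rainbow analogue is due to Albert, Frieze and Reed~\cite{AFR}, and B\"ottcher, Kohayakawa and Procacci~\cite{BKP} extended both statements to all graphs of bounded degree. Kam\v{c}ev, Sudakov and Volec proved the following hypergraph version. Here $\Delta_j(G)$ is the largest number of edges of $G$ through a set of $j$ vertices.

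\begin{THM}[\cite{KSV}]\label{thm:KSV}
For $1\le \ell<r$ there is a $\mu>0$ such that the following holds. Let $G$ be an $r$-uniform hypergraph with at most $n$ vertices and $\Delta_{\ell+1}(G)=1$, and let $k=\frac{\mu n^{r-\ell}}{\Delta_1(G)\Delta_\ell(G)}$. Then locally $k$-bounded colorings of $\Knr$ are $G$-proper, and globally $k$-bounded ones are $G$-rainbow.
\end{THM}

They showed, using designs, that the exponent $r-\ell$ cannot be raised for all such $G$ at once, and they closed their paper with two questions. The first asks for the correct bound for tight Hamilton cycles, and the second concerns the dependence on the degrees. We answer both.

\subsection{Hamilton cycles}

Let $1\le\ell<r$ and let $r-\ell$ divide $n$. The \emph{$\ell$-overlapping cycle} $\cnrl$ has vertex set $\mathbb Z_n$, and its edges are the intervals of length $r$ starting at multiples of $r-\ell$. It is \emph{loose} if $\ell=1$ and \emph{tight} if $\ell=r-1$.

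For $G=\cnrl$, Theorem~\ref{thm:KSV} allows $k=\mu n^{r-\ell}$, a bound first proved by Dudek, Frieze and Ruci\'nski~\cite{DFR}. Dudek and Ferrara~\cite{DF} showed that every $(\ell,\mu n^{r-\ell})$-bounded coloring is $\cnrl$-proper, and that it is $\cnrl$-rainbow if it is also globally $\mu n^{r-1}$-bounded. Later work improved the constants~\cite{AI} and treated host hypergraphs of large minimum degree~\cite{AKR,KMP}. To our knowledge the exponent $r-\ell$ has not been improved. As noted in~\cite{AKR}, it was known to be correct only for loose cycles. For tight cycles it gives just $k=\mu n$ in every uniformity, and it was asked in~\cite{KSV} whether $k=n^{1+\varepsilon}$ is possible for $r=3$.

Throughout the paper we write
\[
d=r-\ell,\qquad q=\lfloor r/d\rfloor,\qquad b=\lceil q/3\rceil .
\]
Every vertex of $\cnrl$ lies in $q$ or $q+1$ edges. Our main result replaces $\ell$ by $b$ in all the bounds above.

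\begin{THM}\label{thm:main}
For $1\le \ell<r$ there is a $\mu>0$ such that the following holds for all sufficiently large $n$ divisible by $r-\ell$. Let $c$ be a $(b,\mu n^{r-b})$-bounded coloring of $\Knr$.
\begin{enumerate}
\item[(i)] The coloring $c$ is $\cnrl$-proper.
\item[(ii)] If $c$ is also globally $\mu n^{r-1}$-bounded, then it is $\cnrl$-rainbow.
\end{enumerate}
\end{THM}

Since $q\le\ell+1$, we have $b<\ell$ for every $\ell\ge2$. The next proposition shows that $b$ cannot be lowered.

\begin{PROP}\label{prop:lex}
Let $r/2\le \ell<r$ and let $n\ge 3r$ be divisible by $r-\ell$. Color each edge of $\Knr$ by the set of its $b$ smallest vertices. This coloring is globally $n^{r-b}$-bounded and is not $\cnrl$-proper.
\end{PROP}

If $\ell<r/2$, then $b=1$ and the obstructions are trivial. The monochromatic coloring is locally $n^{r-1}$-bounded, and a coloring with $n/d-1$ colors used as equally as possible is globally $O(n^{r-1})$-bounded. A locally or globally $k$-bounded coloring is also $(b,k)$-bounded, so we obtain the order of magnitude in every case.

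\begin{COR}\label{cor:main}
Fix $1\le \ell<r$ and let $n$ be divisible by $r-\ell$. The largest $k$ such that every locally $k$-bounded coloring of $\Knr$ is $\cnrl$-proper is $\Theta(n^{r-b})$. So is the largest $k$ such that every globally $k$-bounded coloring is $\cnrl$-rainbow. For tight cycles both are $\Theta\big(n^{\lfloor 2r/3\rfloor}\big)$.
\end{COR}

In particular, the answer for $3$-uniform tight cycles is $\Theta(n^2)$. The trivial upper bound $O(n^{r-1})$ is attained precisely when $\ell<3r/4$.

Under the hypothesis of Theorem~\ref{thm:main}, two consecutive edges of a random cycle may have the same color with constant probability, so we do not embed the cycle at random. We use the local lemma only to split the vertices into blocks of constant size, in such a way that nearby edges sharing few vertices have different colors. Theorem~\ref{thm:canonical} then covers most of each block by $I$-canonical cliques with $|I|>b$. We construct the cycle by hand inside and between these cliques. The factor $1/3$ arises because the cycle has to turn from descending to ascending in the order of such a clique.

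\subsection{Linear hypergraphs}

A hypergraph $G$ is \emph{linear} if $\Delta_2(G)=1$. The second question in~\cite{KSV} is whether the local bound $\mu n^2/\Delta_1(G)^2$, which Theorem~\ref{thm:KSV} gives for linear $3$-uniform hypergraphs, has the right order. A short construction shows that it does.

\begin{PROP}\label{prop:linear}
Let $\Delta=2^s-1$ with $s\ge2$, and let $n\ge 2\Delta+1$. There are a linear $3$-uniform hypergraph $G$ on $n$ vertices with $\Delta_1(G)=\Delta$ and a locally $\frac{16n^2}{\Delta^2}$-bounded coloring of $K_n^{(3)}$ which is not $G$-proper.
\end{PROP}

Section~\ref{sec:lll} contains the application of the local lemma, and Section~\ref{sec:paths} deals with paths in canonical colorings. Theorem~\ref{thm:main} and the two propositions are proved in Section~\ref{sec:cycles}.

\section{The local lemma for random bijections}\label{sec:lll}

Let $\sigma$ be a uniformly random bijection between two $n$-element sets $U$ and $V$. For an injection $\tau$ from a subset of $U$ to $V$, let $B_\tau$ be the event that $\sigma$ extends $\tau$. We call $B_\tau$ and $B_{\tau'}$ \emph{adjacent} if the domains of $\tau$ and $\tau'$ intersect or their images intersect. The following statement combines the lopsided local lemma of Erd\H{o}s and Spencer~\cite{ES} with the negative dependency graph of Lu and Sz\'ekely~\cite{LS}; see~\cite[Section~2]{KSV}.

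\begin{LEMMA}\label{lem:lll}
Let $\mathcal B$ be a family of events of the form $B_\tau$. Suppose that for each $B\in\mathcal B$, the probabilities of the members of $\mathcal B$ adjacent to $B$, including $B$ itself, sum to at most $1/4$. Then with positive probability no member of $\mathcal B$ occurs.
\end{LEMMA}

The next lemma is the argument behind Theorem~\ref{thm:KSV}, applied only to pairs of edges with small overlap.

\begin{LEMMA}\label{lem:random}
For all $1\le b<r$ and $D$ there is a $\mu>0$ with the following property. Let $G$ be an $r$-uniform hypergraph on $n\ge4r$ vertices with $\Delta_1(G)\le D$, and let $c$ be a $(b,\mu n^{r-b})$-bounded coloring of $\Knr$. Then there is a copy of $G$ in which any two edges $e,f$ with $1\le|e\cap f|\le b$ have different colors. If $c$ is also globally $\mu n^{r-1}$-bounded, we can require in addition that disjoint edges have different colors.
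\end{LEMMA}

\begin{proof}
For $1\le j\le b$, the coloring is $(j,\mu n^{r-j})$-bounded, since a $j$-set lies in at most $n^{b-j}$ sets of size $b$. Take a random bijection from $V(G)$ to $V(\Knr)$. A \emph{bad event of overlap $j$} is an event $B_\tau$, where $\tau$ is defined on the union of two edges $e,f$ of $G$ with $|e\cap f|=j$ and $c(\tau(e))=c(\tau(f))$. Its probability is at most $(2/n)^{2r-j}$. We consider the overlaps $1\le j\le b$, and for the second statement also $j=0$.

Fix $u\in V(G)$ and $v\in V(\Knr)$. We count the bad events of overlap $j$ with $\tau(u)=v$, naming the edges so that $u\in e$. There are at most $Dn^{r-1}$ choices for $e$ and $\tau|_e$. If $j\ge1$, there are then at most $rD$ choices for $f$ and $r!\,\mu n^{r-j}$ for $\tau|_f$. If $j=0$, there are at most $nD$ choices for $f$ and $r!\,\mu n^{r-1}$ for $\tau|_f$. In both cases the count is at most $r\,r!\,D^2\mu n^{2r-j-1}$. Summing over at most $r$ values of $j$, the bad events with $\tau(u)=v$ have total probability at most $4^rr^2r!\,D^2\mu/n$.

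Every bad event adjacent to a given one has $\tau(u)=v$ for one of at most $4rn$ pairs $(u,v)$. Hence Lemma~\ref{lem:lll} applies once $4^{r+1}r^3r!\,D^2\mu\le1/4$.
\end{proof}

\section{Rainbow paths in canonical colorings}\label{sec:paths}

Fix two ranks $1\le a<a'\le r$. The \emph{label} of an $r$-set $e$ of real numbers is the pair $(e_{(a)},e_{(a')})$. If $a,a'\in I$, then sets with different labels have different colors in the $I$-canonical coloring.

All sequences in this section are finite and have distinct terms. A \emph{window} is a set of $r$ consecutive terms. Each sequence comes with a residue class modulo $d$, and its \emph{edges} are the windows starting at positions in this class. An extension of a sequence, obtained by appending terms, is \emph{safe} if the label of each new edge differs from the labels of all earlier edges. We say that a term is put \emph{at the top} (resp.\ \emph{at the bottom}) if it is larger (resp.\ smaller) than all earlier terms. We use three simple observations.

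\begin{enumerate}
\item[(A)] Call an edge \emph{fresh} if one of the two terms in its label lies in no earlier edge. The label of a fresh edge differs from all earlier labels.
\item[(B)] Let $e,f$ be consecutive edges. If all terms of $f\setminus e$ exceed all terms of $e$, and some term of $e\setminus f$ has rank at most $j$ in $e$, then $f_{(j)}>e_{(j)}$.
\item[(C)] Edges with equal labels intersect, so they lie among $2r-1$ consecutive terms. Distinct windows of a monotone sequence have distinct labels. Hence, if the last $2r$ terms of a sequence are monotone, any continuation in the same direction is safe.
\end{enumerate}

Only the relative order of the terms matters. We may therefore work inside any open interval which contains the given sequence, and we may perturb new terms to avoid any finite set.

\begin{LEMMA}\label{lem:turn}
Suppose that $a'-a\ge q/3$. Then every sequence of at least $r$ real numbers has a safe extension ending with $2r$ increasing terms, and also one ending with $2r$ decreasing terms.
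\end{LEMMA}

\begin{proof}
Negating all terms replaces $(a,a')$ by $(r+1-a',r+1-a)$, so it suffices to prove the first assertion. Put $m=a'-a$. We treat three cases, of which the first is the main one and the other two are reductions.

\medskip
\textbf{Case 1: $d=1$ and $a=1$.} Now every window is an edge, $m+1\le r\le 3m$, and the label consists of the terms of ranks $1$ and $m+1$. We append terms $w_1,w_2,\dots$ in four stages. The \emph{exit rank} of a term is its rank in the edge which begins with it.

\emph{Stage 1.} Put $w_1,\dots,w_m$ at the bottom. Put each of $w_{m+1},\dots,w_{r-1}$ immediately above $w_1$, that is, between $w_1$ and the next larger term present at that time. Put $w_r$ at the bottom. Each of these terms has rank $1$ or $m+1$ in the edge it completes, so the new edges are fresh. We now have
\[
w_r<w_m<\dots<w_1<w_{r-1}<\dots<w_{m+1}.
\]

\emph{Stage 2.} Put $w_{r+1},\dots,w_{r+m}$ at the top. The terms which leave the current edge in this stage are $w_1,\dots,w_m$, and their exit ranks are at most $m+1$.

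\emph{Stage 3.} This stage is skipped if $r\le 2m$. Otherwise let $g=r-2m$, so that $1\le g\le m$. The set $T=\{w_{r-m+1},\dots,w_r\}$ consists of the $m$ smallest terms among $w_{m+1},\dots,w_{r+m}$. Put each of the next $g-1$ terms immediately above $\max T$, and the following term at the bottom. Each of the $g$ new edges contains $T$ and begins after $w_m$. Thus its last term has rank $m+1$ or $1$, and the edge is fresh. The last of these edges consists of $T$ and the terms of Stages 2 and 3.

\emph{Stage 4.} Put $2r$ further terms at the top. We claim that every term which leaves in this stage has exit rank at most $m+1$. If Stage 3 was skipped, then $w_{m+1},\dots,w_r$ have exit ranks at most $r-m\le m$, and later terms have exit rank $1$. Suppose that Stage 3 was performed. When a term of $T$ leaves, the only terms below it are other terms of $T$ and the last term of Stage 3. When a term of Stage 2 or 3 leaves, the only terms below it are terms of Stage 3, of which there are $g\le m$. Later terms have exit rank $1$. This proves the claim.

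It remains to check the labels of the edges completed in Stages 2 and 4. Let $f$ be such an edge, let $w$ be the most recent term which was put at the bottom, and let $e$ be the edge ending with $w$. All terms after $w$, up to the end of $f$, were put at the top. By (B), the term of rank $m+1$ strictly increases along the edges from $e$ to $f$. Moreover, the smallest term of $f$ is $w$ or a later term, so it lies in no edge before $e$. Hence the label of $f$ differs from all earlier labels.

\medskip
\textbf{Case 2: $d=1$ and $a\ge2$.} Choose a real number $\theta$, not a term, which exceeds exactly $a-1$ of the last $r-1$ terms. Call a term \emph{low} if it is below $\theta$ and \emph{high} otherwise. Until the final phase, we put every new term on the same side of $\theta$ as the term $r-1$ places before it, and we put every new low term above all earlier low terms. Then the new edges are of two kinds.
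\begin{itemize}
\item An edge which begins and ends with low terms has exactly $a$ low terms. Its last term has rank $a$, so it is fresh.
\item An edge which begins and ends with high terms has exactly $r'=r-a+1$ high terms, and they are consecutive in the subsequence of high terms. Its label consists of the terms of ranks $1$ and $m+1$ among these.
\end{itemize}

For the first $2r$ steps, put each new high term below all earlier high terms. Then the edges of the second kind are fresh as well. Next, since $m+1\le r'\le 3m$, we can continue the subsequence of high terms inside $(\theta,\infty)$ as in Case 1, with $r'$ in place of $r$. Let $f$ be an edge of the second kind created in this way. Any earlier edge which meets $f$ is of one of the two kinds. If it is of the second kind, its label differs from that of $f$ by Case 1. If it is of the first kind, its term of rank $a$ is low, whereas $f_{(a)}$ is high. So the extension is safe. By (C), we can continue until the high terms among the last $2r$ terms are increasing.

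Let $e^*$ be the last edge at this point. In the final phase, put $2r$ terms at the top. Every edge after $e^*$ has at most $a-1$ low terms. In every edge from $e^*$ on, the first term is either low or the smallest high term, and in both cases it has rank at most $a$. By (B), the term of rank $a$ strictly increases from $e^*$ on. Finally, let $f$ come after $e^*$, and let $e$ be an edge before $e^*$ which meets $f$. Then $f_{(a)}$ is high, while $e_{(a)}$ is either low or the first term of $e$, which is not in $f$. So $e$ and $f$ have different labels.

\medskip
\textbf{Case 3: $d\ge2$.} We may assume that the last term completes an edge. Otherwise, append terms to complete the next edge, giving the last of them rank $a$ so that this edge is fresh. Index the terms so that the edges are the sets $\{x_{td+1},\dots,x_{td+r}\}$. Call $x_i$ \emph{active} if $d$ divides $i$, and \emph{passive} otherwise. Every edge has exactly $q$ active terms. In a step from one edge to the next, one active and $d-1$ passive terms leave, and the same numbers enter.

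Let $p=\max\{a'-q,0\}$, so that $p\le r-q$ and $p<a'$. Declare any $p$ passive terms of the last edge to be \emph{low}, and its other passive terms to be \emph{high}. Declare new passive terms low or high so that in each step as many low terms enter as leave. Let $J$ be a bounded open interval containing all the terms so far. Until the final phase, we put new low terms below $J$, new high terms above $J$, and new active terms in $J$.

A new edge has at most $p\le a'-1$ terms below $J$ and at most $r-q-p\le r-a'$ terms above $J$. We can therefore place its new active term at rank $a'$, which makes the edge fresh. Do this for $2r$ steps. From the $r$-th step on, each edge consists of new terms only, so its active terms have the ranks $p+1,\dots,p+q$. We choose further active terms as follows.
\begin{itemize}
\item If $a'\ge q$, put each of them above all earlier active terms. It has rank $p+q=a'$ in its first edge, so that edge is fresh.
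\item If $a'<q$, then $p=0$, and the label of an edge consists of its active terms of ranks $a$ and $a'$. Continue the subsequence of active terms inside $J$ by Case 1 or 2, with $q$ in place of $r$. This is possible because $a'-a\ge q/3$. The extension is safe, since intersecting edges are at most $r$ steps apart.
\end{itemize}
In either case, stop once the last $2r$ active terms are increasing. Then the term of rank $a'$ strictly increases along the last $r+1$ edges.

In the final phase, put $2r$ terms at the top. Let $f$ be a new edge, let $e$ be the edge before it, and let $x$ be the active term of $e\setminus f$. Note that $x$ is the last term of $e\setminus f$. If $x$ precedes the final phase, then only low terms of $e$ lie below it, so its rank in $e$ is at most $p+1\le a'$. Otherwise all terms of $e\cap f$ exceed $x$, so the smallest term of $e$ lies in $e\setminus f$. By (B), the term of rank $a'$ keeps strictly increasing, and the extension is safe.
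\end{proof}

We now use Lemma~\ref{lem:turn} to traverse a canonical clique between prescribed ends. A subset of an ordered set $Q$ is \emph{$S$-spaced} if there are at least $S$ elements of $Q$ between any two of its members, below its minimum, and above its maximum.

\begin{LEMMA}\label{lem:clique}
There is an $S=S(r)$ with the following property. Let the $r$-subsets of a finite ordered set $Q$ have an $I$-canonical coloring with $|I|>b$. Let $\by$ and $\bx$ be disjoint sequences of $2r$ elements of $Q$ whose union is $S$-spaced, and fix a residue class modulo $d$. Then $Q$ has an enumeration, beginning with $\by$ and ending with $\bx$, in which any two distinct edges of the same color are both contained in $\by$ or both contained in $\bx$.
\end{LEMMA}

\begin{proof}
Take $a=\min I$ and $a'=\max I$, so that $a'-a\ge b\ge q/3$. Represent the terms of $\by$ and $\bx$ by numbers in $(0,1)$ with the same relative order.

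By Lemma~\ref{lem:turn}, $\by$ has a safe extension ending with $2r$ decreasing terms. Continue it with $2r$ decreasing negative terms, and apply Lemma~\ref{lem:turn} to these terms inside $(-\infty,0)$. By (C), we obtain a safe extension $P$ of $\by$ whose last $2r$ terms are increasing and negative. In the same way, the reverse of $\bx$ has a safe extension $P'$ whose last $2r$ terms are decreasing and larger than $1$. For $P'$ we use the residue class of those windows which will be edges when the enumeration of $Q$ is read backwards. After a perturbation, $P$ and $P'$ are disjoint. For given $r$ there are finitely many possibilities for $d$, $a$, $a'$, the two residue classes and the relative order of $\by\cup\bx$. So we can ensure that $|P|+|P'|\le S$ for some $S=S(r)$.

Let $\alpha<0$ and $\beta>1$ be the last terms of $P$ and $P'$. Since $\by\cup\bx$ is $S$-spaced, there is an order-preserving injection of $P\cup P'$ into $Q$ which returns $\by$ and $\bx$ to their places, maps the terms not exceeding $\alpha$ onto an initial segment of $Q$, and maps the terms not less than $\beta$ onto a final segment. Identify $P$ and $P'$ with their images. All unused elements of $Q$ lie between $\alpha$ and $\beta$. List first $P$, then the unused elements in increasing order, and then the reverse of $P'$.

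The last $2r$ terms of $P$, the unused elements and the next $2r$ terms form an increasing stretch. Two distinct edges of the same color have the same label. By (C), they both lie in $P$, both in $P'$, or both in this stretch, and the last option is impossible. As $P$ and $P'$ are safe extensions, both edges lie in $\by$ or both lie in $\bx$.
\end{proof}

\section{Properly colored and rainbow Hamilton cycles}\label{sec:cycles}

To pass from one clique to the next, we use the product Ramsey theorem (see~\cite[Chapter~5]{GRS}). It states that for all $i,j,t$, if $X$ and $Y$ are large enough, then every $2$-coloring of $\binom Xi\times\binom Yj$ is constant on $\binom{X'}i\times\binom{Y'}j$ for some $t$-element subsets $X'\subseteq X$ and $Y'\subseteq Y$. The notion of an essential vertex used below comes from the standard proof of Theorem~\ref{thm:canonical}. The set $Z$ allows us to pick up one arbitrary vertex on the way.

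\begin{LEMMA}\label{lem:cross}
There is an $N=N(r)$ with the following property. Let $X,Y,Z$ be disjoint sets with $|X|,|Y|\ge N$ and $|Z|\le1$. Let $c$ be a coloring of the $r$-subsets of $X\cup Z\cup Y$ in which any two sets sharing exactly one vertex have different colors. Then there are sequences $\bx$ in $X$ and $\by$ in $Y$, of $2r$ distinct vertices each, such that all windows of the concatenation $\bx Z\by$ have different colors.
\end{LEMMA}

\begin{proof}
Order $X$ and $Y$ arbitrarily. Two sets, or two pairs of sets, have the same \emph{type} if they correspond under a bijection which respects the three parts and the two orders. Apply the product Ramsey theorem once for each type of a pair of $r$-sets. This gives $X'\subseteq X$ and $Y'\subseteq Y$ of size $3r$ such that, for $e,f\subseteq X'\cup Z\cup Y'$, whether $c(e)=c(f)$ depends only on the type of $(e,f)$.

Replace $X'$ and $Y'$ by disjoint copies $\tilde X$ and $\tilde Y$ of the real line. For $r$-subsets $e,f$ of $\tilde X\cup Z\cup\tilde Y$, write $e\sim f$ if pairs of this type in $X'\cup Z\cup Y'$ have equal colors. Any three $r$-sets can be copied into $X'\cup Z\cup Y'$, so $\sim$ is an equivalence relation. It suffices to find $\bx$ in $\tilde X$ and $\by$ in $\tilde Y$ such that the windows of $\bx Z\by$ are pairwise inequivalent, as these sequences can be copied back too.

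Call a vertex $v\in e\setminus Z$ \emph{essential} in $e$ if moving it slightly produces a set which is not equivalent to $e$. This depends only on the type of $e$ and the position of $v$ within $e$.

\medskip
\textbf{Claim.} Every $r$-set has an essential vertex. If $e\sim f$, then $e$ and $f$ have the same essential vertices.

Suppose that $e$ has no essential vertex. Keep one vertex of $e$ fixed, namely the vertex of $Z$ if $e$ contains it, and move the others slightly, one at a time. We reach a set $f\sim e$ with $|e\cap f|=1$, contrary to the assumption on $c$.

Now let $e\sim f$ and $v\in e\setminus Z$. If $v\notin f$, then moving $v$ slightly gives a set $e'$ such that $(e',f)$ and $(e,f)$ have the same type. So $e'\sim f\sim e$, and $v$ is not essential in $e$. If $v$ lies in $f$ but is not essential there, then $f$ is equivalent to a set avoiding $v$, and the same conclusion follows. By symmetry, the claim is proved.

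\medskip
We construct the sequence $x_{2r},\dots,x_1,Z,y_1,\dots,y_{2r}$. The type of each window is determined in advance by its position. Choose $x_1,x_2,\dots,x_{2r}$ in this order. The part in $\tilde X$ of the window beginning with $x_i$ consists of $x_i$ and vertices which have already been chosen. If sets of the type of this window have an essential vertex in $\tilde X$, place $x_i$ so that it is such a vertex. Otherwise place it anywhere. Choose $y_1,\dots,y_{2r}$ in the same way, using for $y_i$ the window which ends with it.

Suppose that $e\sim f$ for two windows, with $e$ before $f$. By the claim they have the same non-empty set of essential vertices. If this set meets $\tilde X$, then it contains the first vertex of $e$, which is not in $f$. If it meets $\tilde Y$, then it contains the last vertex of $f$, which is not in $e$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
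Take $S$ and $N$ from Lemmas~\ref{lem:clique} and~\ref{lem:cross}, with $N\ge 2r$. Let $M=(2N+1)(S+1)$, take $R\ge M$ from Theorem~\ref{thm:canonical}, and let $K=(M+1)R$. All these numbers depend only on $r$. Note also that $1\le b<r$.

Partition an $n$-element set into cyclically arranged \emph{blocks}, each of size between $K$ and $2K$. Call an $r$-set \emph{short} if it lies in the union of two consecutive blocks. The short sets form a hypergraph with maximum degree at most $D=\binom{6K}{r-1}$. Let $\mu$ be given by Lemma~\ref{lem:random}. By that lemma, we can identify our set with $V(\Knr)$ so that
\begin{equation}\label{eq:short}
c(e)\ne c(f)\quad\text{for all short edges $e,f$ with } 1\le|e\cap f|\le b .
\end{equation}
In the setting of (ii), we can also ensure that disjoint short edges have different colors. For both parts it is thus enough to find a properly colored copy of $\cnrl$ whose edges are all short.

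Order the vertices arbitrarily. Using Theorem~\ref{thm:canonical}, remove canonically colored $M$-sets from each block until fewer than $R$ vertices remain in it. We call these sets \emph{cliques}. The index set $I$ of each clique satisfies $|I|>b$. Indeed, otherwise $I$ is contained in a $b$-set $I'\subseteq[r]$. Since $M\ge2r$, the clique has two edges which agree in the ranks of $I'$ and share no other vertex. They have the same color, contradicting~\eqref{eq:short}.

Each block contains at least $(K-R)/M=R$ cliques, so we can assign its remaining vertices to distinct cliques of the same block. List all the cliques cyclically as $Q_1,\dots,Q_t$, block by block. Let $Z_j$ consist of the vertex assigned to $Q_j$, and let it be empty if there is none. Then all $r$-subsets of $Q_j\cup Z_j\cup Q_{j+1}$ are short.

By the choice of $M$, each $Q_j$ contains disjoint $N$-sets $X_j$ and $Y_j$ whose union is $S$-spaced. By~\eqref{eq:short}, Lemma~\ref{lem:cross} applies to $X_j$, $Y_{j+1}$ and $Z_j$. It gives sequences $\bx_j$ in $X_j$ and $\by_{j+1}$ in $Y_{j+1}$ such that all windows of $\bx_jZ_j\by_{j+1}$ have different colors.

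Assign consecutive intervals of $\mathbb Z_n=V(\cnrl)$ to the sets $Q_1,Z_1,\dots,Q_t,Z_t$, in this order. For each $j$, this determines the residue class of the positions in $Q_j$ at which edges of the cycle start. Enumerate $Q_j$ from $\by_j$ to $\bx_j$ by Lemma~\ref{lem:clique}, using this class. We obtain a copy of $\cnrl$ all of whose edges are short.

Two intersecting edges of this copy lie among $2r-1$ consecutive vertices. Hence they both lie in some $Q_j$, or both in some $\bx_jZ_j\by_{j+1}$. In the second case they have different colors. In the first case, by Lemma~\ref{lem:clique}, they have different colors unless both lie in $\by_j$ or both in $\bx_j$, and then the second case applies. So the cycle is properly colored.
\end{proof}

We finish with the two constructions. Coloring an edge by its smallest vertices was used in~\cite{KSV} to exclude designs. To show that it also excludes cycles, we follow the initial segments of the vertex order as they grow.

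\begin{proof}[Proof of Proposition~\ref{prop:lex}]
Each color is used at most $\binom{n-b}{r-b}\le n^{r-b}$ times. Let $h=b-1$. We have $q\ge3h+1$ by the definition of $b$, and $q\ge2$ because $\ell\ge r/2$. It follows that $q-1\ge2h+1$.

Suppose that there is a properly colored copy of $\cnrl$, with edges $e_t$ in cyclic order. It has $n/d\ge3q\geq 2q+1$ edges, and each vertex lies in $q$ or $q+1$ consecutive ones. A \emph{step} is the passage from $e_t$ to $e_{t+1}$. Each vertex enters at one step and leaves at another, and both arcs between these two steps contain at least $q-1$ other steps.

Let $A$ be an initial segment of the vertex order. A step is \emph{$A$-idle} if no vertex of $A$ enters or leaves at it, and \emph{$A$-busy} otherwise. We record two facts.
\begin{enumerate}
\item[(a)] If the step from $e_t$ to $e_{t+1}$ is $A$-idle, then $|e_t\cap A|=|e_{t+1}\cap A|\le h$. Otherwise these two edges would have the same $b$ smallest vertices.
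\item[(b)] If $j\le q$ and all steps from $e_t$ to $e_{t+j}$ are $A$-busy, then $|e_t\cap A|+|e_{t+j}\cap A|\ge j$. Indeed, a vertex which leaves at one of these steps lies in $e_t$, and a vertex which enters lies in $e_{t+j}$.
\end{enumerate}
Call $A$ \emph{thin} if among any $2h+1$ consecutive steps there is an $A$-idle one. In that case
\begin{equation}\label{eq:thin}
|e_t\cap A|\le 2h\qquad\text{for all }t.
\end{equation}
To see this, use (a) to find $t'\le t\le t''\le t'+2h$ such that $e_{t'}$ and $e_{t''}$ have at most $h$ vertices in $A$ each. Since $2h\le q$, we have $e_t\subseteq e_{t'}\cup e_{t''}$.

The empty set is thin, and the whole vertex set is not. So there is a thin initial segment $A$ such that the next initial segment $A'=A\cup\{z\}$ is not thin. Both arcs between the entry and the exit of $z$ contain an $A$-idle step, because $q-1\ge2h+1$, and these steps are also $A'$-idle. Consider a maximal run of $L\ge2h+1$ consecutive $A'$-busy steps, leading from $e_s$ to $e_{s+L}$. As $A$ is thin, the run contains the entry or the exit of $z$, and we have just seen that it cannot contain both. Reversing the cycle if necessary, assume that it contains the entry.

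By (a), both $e_s$ and $e_{s+L}$ have at most $h$ vertices in $A'$. If $L\le q$, then (b) gives $L\le2h$, which is false. So $L>q$. Applying (b) to the last $q$ steps of the run, we see that the edge $e=e_{s+L-q}$ satisfies
\[
|e\cap A'|\ge q-h\ge2h+1 .
\]
The steps of the run after the entry of $z$ are $A$-busy, so there are at most $2h$ of them. Thus $z$ enters at one of the last $q$ steps of the run, and $z\notin e$. Therefore $|e\cap A|\ge2h+1$, contradicting~\eqref{eq:thin}.
\end{proof}

The second construction colors an edge by the clusters it meets, as is also done in~\cite{KSV}. We combine this with a binary projective space.

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Take the $N=2\Delta+1$ non-zero vectors of $\mathbb F_2^{s+1}$ as vertices, and the triples with sum zero as edges. This hypergraph is linear and $\Delta$-regular. Add isolated vertices to obtain $G$.

Split $V(K_n^{(3)})$ into $M=(\Delta+1)/2$ clusters, each of size at most $\lceil n/M\rceil\le4n/\Delta$. Color each triple by the multiset of clusters containing its vertices. A color and one vertex determine the clusters of the other two vertices, so the coloring is locally $16n^2/\Delta^2$-bounded.

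Consider any copy of $G$. Since $N=4M-1$ and $M\ge2$, convexity shows that at least $\frac N2\left(\frac NM-1\right)>N$ pairs of vectors have both members in one cluster. Two of these pairs, say $\{x,x'\}$ and $\{y,y'\}$, have the same sum, and so they are disjoint. Let $w=x+y=x'+y'$. Then $\{w,x,y\}$ and $\{w,x',y'\}$ are distinct intersecting edges of the same color.
\end{proof}

\section{Concluding remarks}

We have found, up to a constant factor, the local and global bounds which force properly colored and rainbow $\ell$-overlapping Hamilton cycles. The constant $\mu$ in Theorem~\ref{thm:main} comes from Ramsey-type theorems and is very small. Its optimal value remains open. The first case to consider is that of $3$-uniform tight cycles: what is the supremum of the numbers $\mu$ such that, for large $n$, every locally $\mu n^2$-bounded coloring of $K_n^{(3)}$ contains a properly colored tight Hamilton cycle?

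It is also natural to look for the correct exponent in Theorem~\ref{thm:KSV} for other hypergraphs. For a fixed $F$ with two intersecting edges, it can be read off from the canonical colorings. Let $b(F)$ be the least $j\ge1$ such that, for every $I\subseteq[r]$ with $|I|>j$, the $I$-canonical coloring of a large clique is $F$-proper. Lemma~\ref{lem:random}, applied to a clique of constant size, and Theorem~\ref{thm:canonical} show that locally $\mu n^{r-b(F)}$-bounded colorings are $F$-proper for some $\mu=\mu(F)>0$. If $b(F)\ge2$, a canonical coloring with $|I|=b(F)$ shows that this order is best possible, and if $b(F)=1$, the monochromatic coloring does. Corollary~\ref{cor:main} says that for Hamilton cycles, too, no coloring is worse than the canonical ones by more than a constant factor. Our proof uses the fact that a cycle can be cut into pieces of bounded size, and it does not cover general spanning hypergraphs. For which spanning hypergraphs of bounded degree do the canonical colorings determine the exponent?

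\end{document}
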